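\documentclass[aps,pra,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title{Quantum limit for measuring phase fluctuations of Bose-Einstein condensates in an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The phase variance $\sigma^2$ of a chain of Bose-Einstein condensates can be read from the Fourier peaks of a time-of-flight image. We show that a geometrically weighted sum of these peaks gives nearly the best precision of any quantum measurement. For a long chain with Gaussian phase steps and $\nu$ atoms per site, the variance of the estimate is within a factor $1.091(1+1.6/\nu)$ of the quantum Cram\'er-Rao bound for every $\sigma$, and within a factor $38$ for every $\sigma$ and $\nu$. The factor tends to one for weak fluctuations at fixed filling, and for strong fluctuations at high filling. The quantum Fisher information per site is thereby found to be of order $\min\{1,\sigma\sqrt{\nu},\nu\}/\sinh^2(\sigma^2/2)$ in all regimes. The phases are never linearized.
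\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{Introduction}

As an optical lattice is made deeper, the condensates in neighboring wells lose their phase coherence \cite{Greiner}. The variance $\sigma^2$ of their relative phase quantifies this loss. It is normally inferred from the interference pattern formed after release.

Orzel \emph{et al.} \cite{Orzel} obtained $\sigma^2$ from the sharpness of the interference peaks. Wang \emph{et al.} \cite{Wang} reached deeper lattices by Fourier transforming the image. They found that the power in the $n$th Fourier peak follows $\ln P_n\simeq\ln A-n\sigma^2$, and they fitted the slope. This relation fails at large $\sigma$, where they used a numerical calibration instead. Later work described the spectrum at finite expansion times \cite{Makhalov}, and Mosaki and Turlapov \cite{Mosaki} recently calculated the mean power spectrum of a finite chain with phase disorder. Fourier coefficients of the momentum distribution have also been used to measure correlations in one-dimensional Mott insulators \cite{Vatre}. The residual fringes and shot noise of independent condensates are treated in Refs.~\cite{Hadzibabic,Polkovnikov}. These works do not determine how the peaks should be combined, or whether a different measurement could do much better.

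The closest results on the second question come from quantum optics. Huang, Lami, and Wilde \cite{Huang} showed that, with unlimited probe energy, estimating a dephasing strength reduces to a classical problem for the random phases. Ng \emph{et al.} \cite{Ng} bounded the quantum Fisher information of Gaussian noise at finite flux. They also showed that spectral photon counting attains their bound when the modulation is weak enough to be linearized around a strong mean field. A long chain of condensates has no such mean field, because its phase winds around the circle many times.

Here we treat the full nonlinear problem for the random-phase model of Ref.~\cite{Wang}, with atomic shot noise included. We construct an estimator from the Fourier peaks, find its variance in closed form, and prove that it is within a universal factor of the quantum limit. At high filling the factor is below $1.1$ for all $\sigma$. At low filling the bounds of Refs.~\cite{Huang,Ng} are too large by an unbounded factor, and we derive a new bound that has the correct order.

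Section~\ref{Theory} contains the estimator, the bounds, and their comparison, which is stated in Eqs.~\eqref{eq:sandwich}--\eqref{eq:order}. Section~\ref{Experiment} applies the formulas to published experimental parameters. Section~\ref{Conclusion} reviews the results and their scope.

\section{THEORY}
\label{Theory}

Consider $M\ge2$ wells with spacing $d$. Well $l$ holds a coherent state of amplitude $\sqrt{\nu}\,e^{i\phi_l}$. The phase $\phi_1$ is uniformly distributed. The steps $\theta_l=\phi_l-\phi_{l-1}$ are independent Gaussian variables with zero mean and variance $t\equiv\sigma^2$. We write $|\psi\rangle$ for the product of these coherent states and $\E$ for an average. The state of the chain is
\begin{equation}\label{eq:state}
\rho=\E\,\Psi,\qquad \Psi=|\psi\rangle\langle\psi| .
\end{equation}
The task is to estimate $t$ from $R$ independent copies of $\rho$, which we call shots. We use the abbreviations
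\[
g=e^{-t/2},\qquad J(t)=\frac{1}{8\sinh^2(t/2)}=\frac{g^2}{2(1-g^2)^2}.
\]

\subsection{Fourier spectrum}

We assume free expansion for a time $\tau$ into the far field. An atom of mass $m$ found at $x_j$, measured from the center of the pattern, then has dimensionless quasimomentum $q_j=k_1x_j$ modulo $2\pi$, where $k_1=md/\hbar\tau$. The complex amplitude of the $n$th Fourier peak is
\[
F_n=\sum_j e^{inq_j},
\]
and $N=F_0$ is the number of atoms in the shot.

For given phases, the $q_j$ form a Poisson process on the circle with intensity
\begin{equation}\label{eq:intensity}
\frac{\nu}{2\pi}\Big|\sum_{l=1}^Me^{i(\phi_l-ql)}\Big|^2 .
\end{equation}
The Wannier envelope is absent from this expression. Indeed, orthonormality of the Wannier functions makes the sum of the envelope over all Brillouin zones constant. For $0\le n<M$ it follows that
\begin{equation}\label{eq:Fn}
\begin{split}
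\E[F_n|\phi]&=\nu\sum_{l=1}^{M-n}e^{i(\phi_{l+n}-\phi_l)},\\
\E F_n&=\nu(M-n)g^n ,
\end{split}
\end{equation}
and these means vanish for $n\ge M$.

The mean amplitude is thus exactly exponential in $t$. The mean power is not, since
\begin{equation}\label{eq:floor}
\begin{split}
\E|F_1|^2={}&\nu^2(M-1)^2g^2\\
&+\nu^2(M-1)(1-g^2)+M\nu .
\end{split}
\end{equation}
The second line is the known floor due to random phases and shot noise \cite{Hadzibabic,Polkovnikov,Mosaki}. At high filling it dominates once $t$ exceeds about $\ln M$. We therefore average amplitudes instead of powers.

\subsection{Phase fluctuations}

For a parameter $0\le z<1$, define
\begin{equation}\label{eq:Y}
\begin{split}
Y&=\sum_{n\ge1}z^{n-1}\re F_n=\sum_j y(q_j),\\
y(q)&=\frac{\cos q-z}{1-2z\cos q+z^2}.
\end{split}
\end{equation}
Equation~\eqref{eq:Fn} gives $\E Y=M\nu\,\mu_M(g)$, with the strictly increasing function
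\[
\mu_M(g)=\sum_{n=1}^{M-1}\Big(1-\frac nM\Big)z^{n-1}g^n .
\]
Let $\bar y$ be the average of $y(q_j)$ over all atoms in all shots. We solve $\mu_M(\hat g)=\bar y$ and set $\hat t=-2\ln\hat g$. For a long chain $\mu_M\to g/(1-zg)$, and the rule becomes
\begin{equation}\label{eq:estimator}
\hat\sigma^2=2\ln\big(z+1/\bar y\big).
\end{equation}

By the central limit theorem and the delta method, $\sqrt R\,(\hat t-t)$ tends as $R\to\infty$ to a centered Gaussian with variance
\begin{equation}\label{eq:VM}
\mathcal V_M=\frac{\Var(Y-\mu_MN)}{(M\nu\,\partial_t\mu_M)^2}.
\end{equation}
We now calculate $V(z)=\lim_{M\to\infty}M\mathcal V_M$. The total intensity in Eq.~\eqref{eq:intensity} is $M\nu$ for all phases. Conditioning on the phases therefore gives
\begin{equation}\label{eq:split}
\begin{split}
\Var(Y-\mu_MN)={}&M\nu\Var_q y\\
&+\nu^2\Var\Big(\sum_{l=1}^M\re u_l\Big).
\end{split}
\end{equation}
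Here $\Var_q$ refers to the mean momentum distribution of one atom, and
\[
u_l=\sum_{n=1}^{l-1}z^{n-1}e^{i(\phi_l-\phi_{l-n})}.
\]

The first term is shot noise. As $M\to\infty$, the Fourier coefficients of the momentum distribution tend to $g^{|n|}$. Write $y=\re f$, where $f=\sum_{n\ge1}z^{n-1}e^{inq}$. In this limit $\E f=g/(1-zg)$ and $\E f^2=(\E f)^2$, while
\[
\E|f|^2=\sum_{n,n'\ge0}z^{n+n'}g^{|n-n'|}=\frac{1+zg}{(1-z^2)(1-zg)} .
\]
Hence
\begin{equation}\label{eq:shot}
\Var_qy\to\frac{\E|f|^2-(\E f)^2}{2}=\frac{1-g^2}{2(1-z^2)(1-zg)^2}.
\end{equation}

The second term comes from the randomness of the phases. Put $w_l=1+zu_l$, so that $u_l=e^{i\theta_l}w_{l-1}$ and $u_1=0$. The variables $\varepsilon_l=(e^{i\theta_l}-g)w_{l-1}$ have zero mean given the earlier steps, and
\[
u_l-\E u_l=zg\,(u_{l-1}-\E u_{l-1})+\varepsilon_l .
\]
Summing this recursion yields
\[
\sum_l(u_l-\E u_l)=\sum_{l=2}^M\frac{1-(zg)^{M-l+1}}{1-zg}\,\varepsilon_l .
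\]
The real parts of the $\varepsilon_l$ are uncorrelated. Since $\E e^{2i\theta_l}=g^4$, they satisfy
\[
\E(\re\varepsilon_l)^2=\tfrac12(1-g^2)\big(\E|w_{l-1}|^2-g^2\,\E w_{l-1}^2\big).
\]
From $w_l=1+ze^{i\theta_l}w_{l-1}$ we obtain, for $l\to\infty$, first $\E w_l\to1/(1-zg)$ and then
\begin{align*}
\E|w_l|^2&\to\frac{1+zg}{(1-zg)(1-z^2)},\\
\E w_l^2&\to\frac{1+zg}{(1-zg)(1-z^2g^4)} .
\end{align*}
Thus $M^{-1}\Var(\sum_l\re u_l)$ tends to
\begin{equation}\label{eq:phase}
\frac{(1-g^2)^2(1+zg)(1+z^2g^2)}{2(1-zg)^3(1-z^2)(1-z^2g^4)} .
\end{equation}

Inserting Eqs.~\eqref{eq:split}--\eqref{eq:phase} and $\partial_t\mu_M\to-g/[2(1-zg)^2]$ into Eq.~\eqref{eq:VM}, we arrive at the exact result
\begin{equation}\label{eq:V}
\begin{split}
J(t)\,V(z)={}&\frac{(1-zg)^2}{\nu(1-g^2)(1-z^2)}\\
&+\frac1{1-z^2}+\frac{z^2g^4}{1-z^2g^4}.
\end{split}
\end{equation}

To choose $z$, note that the second line is at most $(1+z^2)/(1-z^2)$. With $z=\tanh\zeta$ and $g=\tanh\eta$, this gives
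\[
JV\le\frac{1+\cosh(2\eta-2\zeta)}{2\nu}+\cosh2\zeta ,
\]
where $\cosh2\eta=\coth(t/2)$ and $\sinh2\eta=1/\sinh(t/2)$. The right side is smallest when $\tanh2\zeta=\sinh2\eta/(2\nu+\cosh2\eta)$. The corresponding weight $z_*$ solves
\begin{equation}\label{eq:zstar}
z_*+z_*^{-1}=2\cosh(t/2)+4\nu\sinh(t/2),
\end{equation}
and it achieves
\begin{equation}\label{eq:W}
\begin{split}
V(z_*)&\le W/J(t),\\
W&=\frac1{2\nu}+\sqrt{1+\frac{\coth(t/2)}{\nu}+\frac1{4\nu^2}} .
\end{split}
\end{equation}

The dependence of $z_*$ on the unknown $t$ is harmless. The estimator is consistent for every $z$, and $\mathcal V_M$ is continuous in $z$. One may fix $z_*$ from $\sqrt R$ shots analyzed with $z=0$, and apply it to the remaining shots. This leaves the asymptotic variance unchanged and involves no change in the imaging.

\subsection{Quantum limit}

For a Hermitian trace-class operator $D$, define
\begin{equation}\label{eq:norm}
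\|D\|=\sup_X\frac{|\tr DX|}{\sqrt{\tr\rho X^2}},
\end{equation}
where $X$ runs over bounded Hermitian operators. This quantity obeys the triangle inequality. The quantum Fisher information is $\Q=\|\partial_t\rho\|^2$. Every locally unbiased estimator, based on any joint measurement of $R$ shots, has variance at least $1/(R\Q)$ \cite{Braunstein}.

Suppose that $D=\E(|\chi\rangle\langle\psi|+\text{H.c.})$ for a random vector $\chi$. Then $\tr DX=2\re\E\langle\psi|X|\chi\rangle$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:purif}
\|D\|^2\le4\,\E\langle\chi|\chi\rangle .
\end{equation}
This is a form of the purification bound \cite{Fujiwara,Escher,Alipour}. In particular, take $\chi=[h/2+i\sum_l\beta_l(\hat n_l-\nu)]\psi$, with real random variables $h$ and $\beta_l$ and number operators $\hat n_l$. Then
\begin{equation}\label{eq:hbeta}
\Big\|\E\Big[h\Psi+\sum_l\beta_l\partial_{\phi_l}\Psi\Big]\Big\|^2\le\E h^2+4\nu\sum_l\E\beta_l^2 .
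\end{equation}
Below, the \emph{score} of a set of random data means the $t$ derivative of its log probability density.

The first bound is the classical one of Ref.~\cite{Huang}. Let $I(t)$ be the Fisher information in one step known modulo $2\pi$, which has density $p(\theta)=(2\pi)^{-1}\sum_{n\in\mathbb Z}g^{n^2}e^{in\theta}$. Taking $\beta_l=0$ and $h$ equal to the score of these $M-1$ steps, we get
\begin{equation}\label{eq:B1}
\Q\le(M-1)I(t).
\end{equation}

We need $I$ explicitly. Jacobi's triple product gives
\[
\ln p=C(t)+\sum_{n\ge1}\frac{(-1)^{n-1}\cos n\theta}{n\sinh(nt/2)},
\]
with $C(t)$ independent of $\theta$. Use $I=\int\partial_tp\,\partial_t\ln p\,d\theta$ and $\int\partial_tp\cos n\theta\,d\theta=-n^2g^{n^2}/2$. The result is
\begin{equation}\label{eq:series}
\begin{split}
\frac IJ&=\sum_{n\ge1}(-1)^{n-1}a_n,\\
a_n&=\big(g^{n^2-n}+g^{n^2+n}\big)\Big[\frac{n\sinh(t/2)}{\sinh(nt/2)}\Big]^2 .
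\end{split}
\end{equation}
Both factors in $a_n$ decrease with $n$. Hence $I/J$ is at most $a_1$, and also at most $a_1-a_2+a_3$. In terms of $x=e^{-t}$,
\begin{gather*}
a_1=1+x,\qquad a_2=\frac{4x^2(1+x^2)}{(1+x)^2},\\
a_3=\frac{9x^5(1+x^3)}{(1+x+x^2)^2}\le\frac{9x^5}{(1+x)^2}.
\end{gather*}
For $t\ge1$ we have $9x^5\le4x^4$, so $I/J\le1+x-4x^2/(1+x)^2$. On $[0,1]$ this function is largest at $x=\sqrt5-2$, where it equals $(5\sqrt5-9)/2<1.091$.

For $t\le1$ we use the information in the unwrapped step, $I\le1/(2t^2)=S(t)J$. Here
\[
S(t)=\Big[\frac{\sinh(t/2)}{t/2}\Big]^2
\]
is increasing, and $S(1)<1.087$. For all $t$, therefore,
\begin{equation}\label{eq:IJ}
I(t)\le\min\{1.091,\;1+e^{-t}\}\,J(t).
\end{equation}

The second bound is that of Ng \emph{et al.} \cite{Ng}, which we derive for a finite open chain. Expand the phases in the orthonormal modes $e_k(l)=\sqrt{2/M}\cos[\pi k(l-\frac12)/M]$, $1\le k<M$, together with the uniformly distributed mean phase. The mode amplitudes $\xi_k$ are independent Gaussians of variance $t/\lambda_k$, where $\lambda_k=4\sin^2(\pi k/2M)$.

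The score of $\xi_k$ is $h_k=(\lambda_k\xi_k^2/t-1)/2t$, with $\E h_k^2=1/(2t^2)$. Integration by parts gives $\E[h_k\Psi]=\E[(\xi_k/2t)\partial_{\xi_k}\Psi]$. For any constants $c_k$, we may thus represent $\partial_t\rho$ in Eq.~\eqref{eq:hbeta} by
\[
h=\sum_k(1-c_k)h_k,\qquad\beta_l=\sum_k\frac{c_k\xi_ke_k(l)}{2t}.
\]
Mode $k$ contributes $(1-c_k)^2/(2t^2)+\nu c_k^2/(t\lambda_k)$, whose minimum is $(2t^2+t\lambda_k/\nu)^{-1}$. This decreases with $k$, so the sum is bounded by the corresponding integral:
\begin{equation}\label{eq:B2}
\Q\le\frac M\pi\int_0^\pi\frac{dq}{2t^2+(4t/\nu)\sin^2(q/2)}=\frac{M\,S(t)J(t)}{\sqrt{1+2/(\nu t)}} .
\end{equation}

\subsection{Low filling}

As $\nu\to0$, the bound \eqref{eq:B1} stays constant and the bound \eqref{eq:B2} falls as $\sqrt\nu$. The information $1/V(z_*)$ in our estimator falls as $\nu$. We now show that the last behavior holds for every measurement. The reason is that a block of wells close to the vacuum reveals little about its phases.

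Suppose that, given some data $\mathcal G$, the phases outside a family of disjoint blocks $B$ are fixed. Attach to each block a real random variable $r_B$ with $\E[r_B|\mathcal G]=0$. Assume that different blocks, together with their $r_B$, are independent given $\mathcal G$. Let $n_B$ count the wells of the chain that lie in $B$.

Consider one block, with state vector $\psi_B$. We denote averages at fixed $\mathcal G$ by a bar and vector lengths by $|\cdot|$. The vector $\delta=\psi_B-|0\rangle$ has a nonrandom length $\kappa$, where
\[
\kappa^2=2(1-e^{-\nu n_B/2})\le\nu n_B .
\]
Set
\[
\omega=\overline{r_B\psi_B}=\overline{r_B(\delta-\bar\delta)},\qquad 2\chi_B=r_B(\delta-\bar\delta)+\omega .
\]
Since $\delta-\bar\delta=\psi_B-\overline{\psi_B}$, the terms containing $\omega$ cancel when the Hermitian conjugate is added, and
\begin{equation}\label{eq:blockid}
\overline{|\chi_B\rangle\langle\psi_B|}+\text{H.c.}=\overline{r_B|\psi_B\rangle\langle\psi_B|}.
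\end{equation}
Let $\kappa_0=|\bar\delta|$. Then $|\delta-\bar\delta|\le\kappa+\kappa_0$. The Cauchy-Schwarz inequality gives $|\omega|^2\le\overline{r_B^2}\,(\kappa^2-\kappa_0^2)$. Hence
\begin{align*}
4\overline{|\chi_B|^2}&=\overline{r_B^2|\delta-\bar\delta|^2}+3|\omega|^2\\
&\le\overline{r_B^2}\,(4\kappa^2+2\kappa\kappa_0-2\kappa_0^2)\le\tfrac92\kappa^2\,\overline{r_B^2}.
\end{align*}

The trace of Eq.~\eqref{eq:blockid} shows that $\overline{\langle\psi_B|\chi_B\rangle}=i\gamma$ with $\gamma$ real. Replace $\chi_B$ by $\chi_B-i\gamma\psi_B$. This preserves Eq.~\eqref{eq:blockid}, lowers $\overline{|\chi_B|^2}$ by $\gamma^2$, and makes $\overline{\langle\psi_B|\chi_B\rangle}$ vanish.

Now let $\chi$ be the sum over $B$ of $\chi_B$ tensored with the state of all other wells. By conditional independence, the cross terms in $\E\langle\chi|\chi\rangle$ are zero. Equation~\eqref{eq:purif} then yields
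\begin{equation}\label{eq:block}
\Big\|\E\Big[\sum_Br_B\Psi\Big]\Big\|^2\le\frac92\,\nu\sum_Bn_B\,\E r_B^2 .
\end{equation}

We apply this inequality on a sequence of doubling scales, in the manner of L\'evy's midpoint construction of Brownian motion. Fix an integer $L\ge1$ and put $T=Lt$. Extend the random walk to the sites $0,\dots,2^KL$, where $2^KL>M$, and leave the added sites without atoms.

Let $\mathcal H$ consist of $\phi_0$ and the unwrapped phase changes between successive multiples of $L$. Let $\mathcal G_k$ consist of the phases modulo $2\pi$ at the multiples of $2^kL$. Denote the scores of the whole walk, of $\mathcal H$, and of $\mathcal G_k$ by $s$, $s_{\mathcal H}$, and $s_k$. The score of coarser data is the conditional average of the score of finer data. We have $\partial_t\rho=\E[s\Psi]$ and
\[
s=(s-s_{\mathcal H})+(s_{\mathcal H}-s_0)+\sum_{k=0}^{K-1}(s_k-s_{k+1})+s_K .
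\]
The four kinds of terms are bounded as follows.

(i) Given $\mathcal H$, the phase $\phi_l$ is a linear interpolation plus a Gaussian bridge $b_l$. The bridge scales as $\sqrt t$, and $\E b_l^2\le T/4$. Since $s-s_{\mathcal H}$ is the score of the bridges,
\[
\E[(s-s_{\mathcal H})\Psi]=\E\sum_l\frac{b_l}{2t}\,\partial_{\phi_l}\Psi .
\]
By Eq.~\eqref{eq:hbeta}, the squared norm of this term is at most $M\nu T/(4t^2)$.

(ii) Given $\mathcal G_0$, the interiors of the intervals of length $L$ are independent blocks. The difference $s_{\mathcal H}-s_0$ is a sum of terms $r_B$. Each is the score of one unwrapped phase change minus its conditional average, so $\E r_B^2\le1/(2t^2)$. By Eq.~\eqref{eq:block}, the squared norm is at most $9M\nu/(4t^2)$.

(iii) Given $\mathcal G_{k+1}$, the interiors of the intervals of length $2^{k+1}L$ are independent blocks. Each contributes to $s_k-s_{k+1}$ the sum of two independent scores minus its conditional average. Each of these scores has variance $(2^kL)^2I(2^kT)$. By Eq.~\eqref{eq:block}, the squared norm is at most $9M\nu(2^kL)^2I(2^kT)$.

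(iv) By Eq.~\eqref{eq:hbeta}, the last term has squared norm at most $(2^KL)^2I(2^KT)$. This vanishes as $K\to\infty$ because of Eq.~\eqref{eq:IJ}.

We add the norms, using Eq.~\eqref{eq:IJ} and $2\sqrt{J(2T)/J(T)}=\sech(T/2)$. This gives
\begin{equation}\label{eq:scales}
\sqrt{\frac{\Q}{M\nu}}\le\frac{\sqrt T+3}{2t}+3L\,c(T)\sqrt{1.091\,J(T)},
\end{equation}
where
\[
c(T)=\sum_{k\ge0}\prod_{j=0}^{k-1}\sech(2^{j-1}T).
\]
The function $c$ is decreasing, with $c(2)<1.83$ and $c(8)<1.04$. For $L=1$ the first term in Eq.~\eqref{eq:scales} can be omitted. In that case $\Psi$ is determined by $\mathcal G_0$, so the contributions (i) and (ii) vanish.

For $t\ge2$, take $L=1$. Then $\Q/(M\nu)\le9(1.83)^2(1.091)J<33J$.

For $t<2$, take $L=\lceil8/t\rceil$, so that $8\le T<10$. Then $T\sqrt{J(T)}\le\sqrt8/\sinh4<0.1037$, and the right side of Eq.~\eqref{eq:scales} is below $3.42/t$. Since $1/t^2=2S(t)J$ and $S(2)<1.382$, we again get $\Q/(M\nu)<33J$.

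For all $M$, $\nu$, and $t$, we have therefore proved
\begin{equation}\label{eq:B3}
\Q\le33\,M\nu\,J(t).
\end{equation}

\subsection{Efficiency}

Define $\Lambda=(W/J)\sup_M\Q/M$. Choosing $X=Y-\mu_MN$ in Eq.~\eqref{eq:norm} shows that $\Q\ge1/\mathcal V_M$. (This operator is bounded at each atom number, so one truncates it and passes to the limit.) Together with Eq.~\eqref{eq:W}, this gives
\begin{equation}\label{eq:sandwich}
\frac JW\le\frac1{V(z_*)}\le\liminf_{M\to\infty}\frac\Q M\le\sup_M\frac\Q M=\Lambda\,\frac JW .
\end{equation}
For a long chain, the variance of the estimator \eqref{eq:estimator} thus exceeds the quantum Cram\'er-Rao bound by at most the factor $\Lambda$.

Two inequalities for $W$ are verified by squaring:
\begin{align}
W&\le\frac1\nu+\sqrt{1+\frac2{\nu(e^t-1)}},\label{eq:W1}\\
\nu W&\le1+\nu\coth(t/2).\label{eq:W2}
\end{align}
Equations~\eqref{eq:B2} and \eqref{eq:W1}, with $e^t-1\ge t$, give
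\begin{equation}\label{eq:L1}
\Lambda\le S(t)\Big[1+\sqrt{\frac t{\nu(2+\nu t)}}\Big].
\end{equation}
For $t\le1$ this is at most $1.087(1+1/\nu)$. For $t\ge1$, Eq.~\eqref{eq:W1} gives $W\le1+1.6/\nu$, and Eqs.~\eqref{eq:B1} and \eqref{eq:IJ} give
\begin{equation}\label{eq:L2}
\Lambda\le\min\{1.091,\,1+e^{-t}\}\,(1+1.6/\nu).
\end{equation}

It remains to treat small $\nu$. If $\nu\le\min\{1,t\}/20$, then $\nu\coth(t/2)\le\nu(1+2/t)\le0.15$. Equations~\eqref{eq:B3} and \eqref{eq:W2} then give $\Lambda\le33\times1.15<38$. If $\nu$ is larger, Eq.~\eqref{eq:L1} gives $\Lambda<5$ for $t\le1$, and Eq.~\eqref{eq:L2} gives $\Lambda<37$ for $t\ge1$.

This establishes the main result. For every phase variance and every filling,
\begin{equation}\label{eq:main}
\boxed{\;1\le\Lambda\le\min\Big\{38,\;1.091\Big(1+\frac{1.6}\nu\Big)\Big\}.\;}
\end{equation}
Moreover, the estimator attains the quantum limit in two regimes. By Eq.~\eqref{eq:L1}, $\Lambda\to1$ when $t\to0$ and $t/\nu\to0$. By Eq.~\eqref{eq:L2}, $\Lambda\to1$ when $t\to\infty$ and $\nu\to\infty$. The limit $M\to\infty$ is taken first, so the total phase excursion is unbounded in both regimes.

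Finally, $W$ is at least each of $1$, $1/\nu$, and $\sqrt{2/(\nu t)}$, and by Eq.~\eqref{eq:W1} it is at most their sum. For a long chain, Eq.~\eqref{eq:sandwich} then gives
\begin{equation}\label{eq:order}
\frac\Q M\asymp\frac{\min\{1,\,\sigma\sqrt\nu,\,\nu\}}{\sinh^2(\sigma^2/2)},
\end{equation}
where $\asymp$ denotes upper and lower bounds with absolute constants.

\section{COMPARISON WITH EXPERIMENT}
\label{Experiment}

The experiment of Ref.~\cite{Wang} had about $10^5$ atoms in $M\simeq200$ wells, with $R=11$ shots per data point. We evaluate our formulas for a uniform chain with $\nu=500$ and ideal far-field imaging. No new data or simulations are involved.

Equation~\eqref{eq:main} gives $\Lambda<1.095$. Within the long-chain approximation, the standard error of our estimator is then less than $5\%$ above that of the best possible measurement, at any $\sigma$.

At the reported value $\sigma^2=1.79$, Eq.~\eqref{eq:zstar} gives $z_*\simeq5\times10^{-4}$. Almost all the weight is on the first peak, and the method reduces to the trigonometric moment estimator of circular statistics \cite{Mardia}. We find $V\simeq8.3$, which corresponds to a standard error of $0.20$ for one shot and $0.06$ for eleven. By Eq.~\eqref{eq:B1}, no locally unbiased estimate from one shot has an error below $0.19$. This is consistent with the remark in Ref.~\cite{Wang} that the scatter between shots is much larger than the error returned by a single fit.

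An unweighted straight-line fit through $\ln P_0$, $\ln P_1$, and $\ln P_2$ is less precise, because its slope depends only on $P_2/P_0$. Two terms $\cos(\phi_{l+2}-\phi_l)$ that share $j$ steps have covariance $g^4(\cosh jt-1)$. To leading order in $1/M$, and neglecting shot noise, the fit therefore has $V=\cosh2t+2\cosh t-3$. This is about $21$ at $t=1.79$, or $2.5$ times our value. The ratio grows as $e^t/4$ for large $t$.

Higher peaks become essential when $\nu t$ is small. The first peak alone gives $JV(0)=1+[\nu(1-e^{-t})]^{-1}$. For $t\ll\nu\ll1/t$, the geometric weights lower the variance by a factor of about $1/\sqrt{2\nu t}$. For example, at $\nu=2$ and $\sigma=0.1$ they reduce $JV$ from $51$ to about $10$, with $\Lambda<1.05$.

There is also a limit on the range of $\sigma$ that can be measured. The state of $R$ shots is prepared, by a procedure independent of $t$, from $N_b=R(M-1)$ steps with density $p$. For one step,
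\[
2\pi\int p^2d\theta=1+2\sum_{n\ge1}e^{-n^2t}\le1+\frac{2e^{-t}}{1-e^{-3t}} .
\]
The trace distance $\Delta$ to a chain with completely random phases is at most the total variation distance between the two laws of the steps. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{eq:range}
\Delta\le\frac12\Big[\exp\Big(\frac{2N_be^{-t}}{1-e^{-3t}}\Big)-1\Big]^{1/2}.
\end{equation}
No measurement can detect the coherence once $\sigma^2$ is well above $\ln N_b$.

Averaging amplitudes reaches this range. The sum of $\re F_1$ over all shots, divided by $\nu N_b$, is an unbiased estimate of $g$. Each $\cos\theta_l$ has variance at most $1/2$, and shot noise adds at most $M\nu$ to $\Var\re F_1$. The estimate therefore has variance at most $(1/2+2/\nu)/N_b$. For $\nu\ge1$ it resolves $g$ up to $\sigma^2=\ln N_b-O(1)$. By comparison, the signal in the power of a single image meets the floor in Eq.~\eqref{eq:floor} near $\ln M$.

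For the parameters above, $\ln N_b\simeq7.7$, which corresponds to $\sigma\simeq0.88\pi$. At $\sigma=\pi$, Eq.~\eqref{eq:range} gives $\Delta<0.26$. Any test of $\sigma=\pi$ against complete randomness, with equal priors, then fails with probability at least $0.37$. Values near $\pi$ obtained from this amount of data are best read as lower bounds.

\section{SUMMARY AND DISCUSSION}
\label{Conclusion}

We have replaced the logarithmic fit of Fourier powers by the estimator \eqref{eq:estimator}, with weights given by Eq.~\eqref{eq:zstar}. It is consistent at every phase variance, and its long-chain variance is given exactly by Eq.~\eqref{eq:V}. Equation~\eqref{eq:main} shows that it is close to the best that quantum mechanics allows, and Eq.~\eqref{eq:order} gives the order of that limit in every regime. The constants $33$ and $38$ are not optimized. The exact value of $\Q$ at intermediate parameters remains undetermined.

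The results concern the state \eqref{eq:state}, in which classical random phases are imprinted on coherent condensates. We do not claim optimality for number-squeezed ground states, whose phase fluctuations have a different origin. The variance formula assumes uniform filling. Equations~\eqref{eq:B1} and \eqref{eq:range} use only the distribution of the phases, so they hold for any density profile and for any fixed state on which the phases are imprinted.

The estimator also requires a known pattern center, negligible technical noise, and far-field imaging. The last condition is $nk_1Md\ll1$ for the peaks that carry weight. For the parameters of Ref.~\cite{Wang}, $k_1Md\simeq2.6$, so finite-time corrections \cite{Gerbier,Mosaki} would have to be included in an analysis of those images. Matter-wave focusing \cite{Murthy} gives the momentum distribution directly and removes this restriction. The upper bounds on $\Q$ do not depend on the imaging.

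Equation~\eqref{eq:state} also describes a laser beam of flux $\Phi$ and phase diffusion rate $\Gamma$, divided into short time bins. In that setting Eq.~\eqref{eq:order} says that the information about $\Gamma$ per unit time is of order $\min\{\Phi,\sqrt{\Phi\Gamma}\}/\Gamma^2$. The weight $y(q)$ becomes a Lorentzian spectral filter, apart from an offset. Spectral counting is thus optimal up to a constant far beyond the weak-modulation regime of Ref.~\cite{Ng}, even with less than one photon per coherence time.

\end{document}
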